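\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,booktabs,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ADAP}{\mathrm{ADAP}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\OBL}{\mathrm{OBL}}
\title{The Adaptivity Gap of Non-Monotone Submodular\\
Stochastic Probing Is $1+\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
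We determine the adaptivity gap of stochastic probing for nonnegative,
non-monotone submodular objectives under prefix-closed constraints. It
equals $1+\sqrt2$; the earlier bounds were $2$ and $40$. The upper bound
follows from an affine comparison. On any probing sequence, a thinned
independent sample is worth at least $\sqrt2-1$ times any given set of
outcomes, up to a linear term. Each coefficient of that term is known
before its item is probed, so the term has mean zero under every adaptive
policy. The argument allows arbitrary finite outcome distributions, and
the resulting non-adaptive policy fixes in advance which outcomes it will
keep. A matching family of instances has Bernoulli items and a down-closed
constraint. We also obtain the exact gap for every monotonicity ratio and
every upper bound on the outcome probabilities.
\end{abstract}

\noindent\textbf{Keywords:} stochastic probing, adaptivity gap, submodular
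maximization, upper-linearizability

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}
In stochastic probing, each item has a random outcome that is revealed only
when the item is probed. The outcomes are independent and have known
distributions. A policy probes a feasible sequence of items, keeps a subset
of the outcomes it has seen, and receives the value of that subset. We
consider nonnegative submodular values, which need not be monotone, and
arbitrary prefix-closed constraints. These include matroid, knapsack,
routing, and precedence constraints. An adaptive policy is a decision tree
and may have exponential size, whereas a non-adaptive policy is a single
sequence. The \emph{adaptivity gap} is the supremum of the ratio between
their optimal expected values.

\citet{gns2017} bounded the gap by $3$ for monotone submodular objectives
and by $40$ for non-monotone ones. \citet{bsz2019} then showed that the
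monotone gap is exactly $2$. These results place the non-monotone gap in
$[2,40]$, and we know of no better bounds. In particular, they leave open
whether non-monotonicity increases the gap at all.

We prove that the non-monotone gap is exactly
\begin{equation}\label{eq:intro-gap}
 1+\sqrt2=2.41421\ldots.
\end{equation}
Table~\ref{tab:comparison} lists the earlier bounds. Our upper bound takes its form from
the method by which \citet{ad2026}, following \citet{pa2024} and
\citet{al2026}, maximize non-monotone DR-submodular functions. They
recover from a state $p$ a point $z\le p$ and prove an inequality of the
form
\begin{equation}\label{eq:intro-comparison}
 \alpha f(O)-F(z)\le\ip{g}{\one_O-p},
\end{equation}
where $F$ is the multilinear extension and a single vector $g$, the field,
serves every comparator $O$. A no-regret learner then removes the linear
term on average. We take the state to be the vector of outcome
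probabilities along the sequence probed by an adaptive policy. A point
below this state describes a non-adaptive policy. If each entry of $g$ is
known before its item is probed, a martingale argument takes the place of
the learner. We call such a field \emph{causal}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lllcc@{}}
\toprule
Work & Objective & Outcomes & Lower bound & Upper bound\\
\midrule
\citet{gns2017} & monotone & Bernoulli & & $3$\\
\citet{bsz2019} & monotone & general & $2$ & $2$\\
\citet{gns2017} & non-monotone & Bernoulli & & $40$\\
\textbf{This work} & non-monotone & general
 & $\mathbf{1+\sqrt2}$ & $\mathbf{1+\sqrt2}$\\
\bottomrule
\end{tabular}
\caption{Adaptivity gaps for nonnegative submodular objectives under
prefix-closed constraints.}
\label{tab:comparison}
\end{table}

\paragraph{Technical novelty.}
The fields of \citet{al2026} and \citet{ad2026} are not causal, because
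they sort the coordinates by a function of the state. Our lower bound shows
that no causal field attains their coefficients
(Corollary~\ref{cor:causal}). We therefore work in the probing order and
use a freedom that online maximization lacks: the recovered point may
depend on the comparator, provided that the field does not.

The recovery has two stages. The first stage keeps an outcome of
probability $r$ with overall probability $h(r)=r(1-2r)_+/(1-r)$ if its
expected marginal value on the prefix is positive. These marginal values
define the field. The second stage restores the full probability of the
useful outcomes of the comparator. One set of secants bounds both the gain
from the second stage and the remaining distance to the comparator
(Lemma~\ref{lem:secants}). This lets the first stage be sparse: it keeps no
outcome with probability above $3-2\sqrt2$, and non-monotonicity costs at
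most that fraction of the comparator's value.

The lower bound must defeat a non-adaptive policy that sees all its
outcomes before choosing a subset. We construct a coverage gadget in which
the value of every available subset is bounded by one affine function of
the weight it places on items that the adaptive policy found inactive
(Lemma~\ref{lem:gadget}). We then stack many gadgets and discount each by
an exponential average of the earlier weights. The adaptive policy never
pays this discount. A quadratic potential shows that the non-adaptive
policy gains asymptotically nothing by varying its weights from one gadget
to the next.

\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=0.4em]
\item \textbf{A causal affine comparison.}
Theorem~\ref{thm:structural} in Section~\ref{sec:structural} proves
\eqref{eq:intro-comparison} with $\alpha=\sqrt2-1$ and an explicit causal
field, for every nonnegative submodular function and every order of the
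items.

\item \textbf{The exact adaptivity gap.}
Theorem~\ref{thm:gap} in Section~\ref{sec:gap} proves
\eqref{eq:intro-gap}. It also gives the exact gap as a function of the
monotonicity ratio and the largest outcome probability. The value $2$ for
monotone objectives is one endpoint of this formula.

\item \textbf{Other selection rules and approximation.}
The gap is unchanged if outcomes must be accepted or rejected when they are
seen (Corollary~\ref{cor:rules}). Approximating the best adaptive policy
reduces to ordinary constrained submodular maximization, with a loss of
$1+\sqrt2$ (Corollary~\ref{cor:approx}).

\item \textbf{Sharp causal recovery.}
Corollary~\ref{cor:causal} shows that $\sqrt2-1$ is the largest universal
coefficient of a causal comparison.
\end{enumerate}

\section{Related Work}\label{sec:related}

\paragraph{Stochastic probing.}
\citet{an2016} determined the gap $e/(e-1)$ for monotone submodular
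objectives under a matroid constraint. \citet{gn2013} and \citet{asw2016}
treated further packing constraints by relaxation and rounding. General
prefix-closed constraints have no such relaxation, and \citet{gns2016,gns2017}
instead compared a decision tree with one of its own paths, drawn at
random. \citet{bsz2019} obtained the monotone bound $2$ by charging the
outcomes seen by the policy to the marginal gains of an independent copy
along that path. Our upper bound uses both devices. Their lower bound
probes interchangeable items until one is active, and our gadget is a
smoothed version of this rule. The thinning map, the second recovery stage,
and the discounting of successive gadgets are the additions that give the
non-monotone constant.

\paragraph{Affine comparisons and downward recovery.}
Inequalities of the form \eqref{eq:intro-comparison} were introduced by
\citet{pa2024} under the name upper-linearizability.
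\citet[Lemma~4.1]{al2026} obtained coefficient $4/9$ by choosing a scalar
map that makes the secants along a prefix chain telescope.
\citet[Theorem~4.1]{ad2026} reached $0.4633$ with a map that treats small
and large coordinates differently, together with a greedy affine lower
bound. They also proved that $2\sqrt3-3$ is the best coefficient for
deterministic objective-independent downward recovery from the concave
closure \citep[Theorem~B.1]{ad2026}. We take from these works the form of
the comparison. Our coordinatewise map has two branches, like that of
\citet{ad2026}, and, as in \citet{al2026}, it is paired with a telescoping
identity. Unlike theirs, our field is not linear
in the objective, and our recovered point depends on the objective and the
comparator.

\paragraph{Non-monotone objectives.}
Lemma~\ref{lem:survival} is the sampling lemma of
\citet[Lemma~2.2]{bfns2014}, in the partially monotone form given by
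\citet{mf2022}. We include its short proof. Our hard objective multiplies
coverage functions by decreasing affine functions. Such products also
occur in the directed hypergraph instances used by \citet{ov2011} for
oracle lower bounds.

\section{Problem Definition and Background}\label{sec:background}
We follow the model of \citet{gns2017}, with several possible outcomes per
item as in \citet{bsz2019}.

\subsection{Objectives, constraints, and policies}\label{sec:model}
There are finitely many items. Item $i$ has a finite set $N_i$ of
\emph{outcomes}. These sets are disjoint, and their union is $N$. Each
outcome $e$ has a probability $p_e>0$, with $\sum_{e\in N_i}p_e\le1$.
Independently for each $i$, the random set $X\subseteq N$ contains at most
one member of $N_i$, and it contains $e$ with probability $p_e$. An
instance is \emph{Bernoulli} if every $N_i$ is a singleton. In that case we
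identify items with outcomes and call the members of $X$ \emph{active}.

Write $f(e\mid B)=f(B\cup\{e\})-f(B)$ and $r_+=\max\{r,0\}$. The indicator
vector of $B$ is $\one_B$, and $\one\{\cdot\}$ is the indicator of a
condition.

\begin{definition}[Objectives]
A function $f:2^N\to\R_{\ge0}$ is \emph{submodular} if
$f(e\mid B)\ge f(e\mid B')$ whenever $B\subseteq B'$ and $e\notin B'$. For
$m\in[0,1]$, it is \emph{$m$-monotone} if $f(B')\ge mf(B)$ whenever
$B\subseteq B'$.
\end{definition}

All objectives are nonnegative and submodular. The case $m=0$ imposes no
further condition, and $m=1$ is monotonicity.

The constraint is a nonempty family $\mathcal S$ of sequences of distinct
items that is closed under taking prefixes. It is \emph{down-closed} if
every ordering of a subset of a feasible sequence is feasible. For
$\sigma=(i_1,\ldots,i_n)$, put $N_\sigma=N_{i_1}\cup\cdots\cup N_{i_n}$.

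Probing item $i$ reveals $X\cap N_i$. An adaptive policy chooses each
probe, or stops, according to the earlier results. Its sequence
$\sigma=\sigma(X)$ must lie in $\mathcal S$. Define
\begin{equation}\label{eq:values}
\begin{aligned}
 \ADAP&=\max_{\text{policies}}\ \E\max_{O\subseteq X\cap N_{\sigma(X)}}f(O),\\
 \NA&=\max_{\sigma\in\mathcal S}\ \E\max_{B\subseteq X\cap N_\sigma}f(B),\\
 \OBL&=\max_{\sigma\in\mathcal S}\ \max_{C\subseteq N_\sigma}\ \E f(X\cap C).
\end{aligned}
\end{equation}
The last line describes \emph{oblivious} policies, which fix both the
sequence and the set $C$ of acceptable outcomes in advance. Clearly
$\OBL\le\NA\le\ADAP$. A randomized policy is a mixture of deterministic
ones, so randomization changes none of these values. The adaptivity gap of
a class of instances is the supremum of $\ADAP/\NA$ over its members with
$\NA>0$.

For $0\le z\le p$, let $R_z$ be distributed like $X$ with probabilities $z$
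in place of $p$, and put $F(z)=\E f(R_z)$. In a Bernoulli instance, $F$ is
the multilinear extension of $f$. If $C$ is independent of $X$ and contains
each $e$ independently with probability $z_e/p_e$, then $X\cap C$ has the
law of $R_z$. Hence
\begin{equation}\label{eq:downward}
 F(z)\le\OBL\qquad
 \text{if $0\le z\le p$ and $z$ is supported on $N_\sigma$ for some
 $\sigma\in\mathcal S$.}
\end{equation}

\subsection{Reduction to a martingale}\label{sec:reduction}
A \emph{comparator} for $\sigma$ is a set $O\subseteq N_\sigma$ with at
most one outcome of each item. Inner products below range over $N_\sigma$.

\begin{definition}[Causal comparison]\label{def:causal}
A \emph{causal comparison with coefficient $\alpha>0$} assigns to each
$\sigma=(i_1,\ldots,i_n)\in\mathcal S$ a vector
$g^\sigma\in\R_{\ge0}^{N_\sigma}$ with two properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $e\in N_{i_t}$, the entry $g^\sigma_e$ depends on $\sigma$ only
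through $(i_1,\ldots,i_t)$.
\item For every comparator $O$ there is a vector $0\le z\le p$, supported
on $N_\sigma$, such that
\begin{equation}\label{eq:comparison}
 \alpha f(O)-F(z)\le\ip{g^\sigma}{\one_O-p}.
\end{equation}
\end{enumerate}
\end{definition}

\begin{proposition}[Martingale transfer]\label{prop:transfer}
If an instance has a causal comparison with coefficient $\alpha$, then
$\alpha\,\ADAP\le\OBL$.
\end{proposition}
\begin{proof}
Run an optimal deterministic policy. Let $\sigma$ be its sequence and
$O\subseteq X\cap N_\sigma$ the set that it keeps. For every realization,
\eqref{eq:downward}, \eqref{eq:comparison}, and $g^\sigma\ge0$ give
\begin{equation}\label{eq:martingale}
 \alpha f(O)\le\OBL+\sum_t\sum_{e\in N_{i_t}}
 g^\sigma_e\bigl(\one\{e\in X\}-p_e\bigr).
\end{equation}
Condition on the results of the first $t-1$ probes. They determine whether
there is a $t$th probe and, if there is, the items $i_1,\ldots,i_t$. By
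property~(i), they also determine $g^\sigma_e$ for $e\in N_{i_t}$. Item
$i_t$ has not yet been probed, so its outcome still has its original law.
The $t$th term of \eqref{eq:martingale}, taken as zero if the policy has
stopped, therefore has conditional mean zero. The number of terms is
bounded, and taking expectations finishes the proof.
\end{proof}

The set $O$ may depend on all the probes. This causes no difficulty,
because $O$ has been replaced by $X$ in the linear term of
\eqref{eq:martingale}.

\section{Structural Result}\label{sec:structural}
This section gives a causal comparison for every instance. For
$r\in[0,1]$, the thinning rate and the recovery map are
\begin{equation}\label{eq:map}
 c(r)=\begin{cases}\dfrac{1-2r}{1-r},&0\le r\le1/2,\\[6pt]
 0,&1/2<r\le1,\end{cases}
 \qquad\qquad h(r)=r\,c(r).
\end{equation}
Thus $0\le h(r)\le r$. On $[0,1/2]$ we can write
$h(r)=3-2(1-r)-1/(1-r)$. Hence $h$ increases up to
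$r_\star=1-1/\sqrt2$, where it takes its maximum value $3-2\sqrt2$. For
$m\in[0,1]$ and $\bar p\in(0,1]$, put
\begin{equation}\label{eq:Gamma}
 H(\bar p)=h(\min\{\bar p,r_\star\}),\qquad
 \Gamma(m,\bar p)=\frac{2}{1-(1-m)H(\bar p)}.
\end{equation}
In particular, $\Gamma(0,1)=2/(2\sqrt2-2)=1+\sqrt2$.

\subsection{Construction of the field}\label{sec:field}
Fix $\sigma=(i_1,\ldots,i_n)$. We define a vector $y$, supported on
$N_\sigma$, one item at a time. Let $A$ have the law of $R_y$, and let
$A_{<t}=A\cap(N_{i_1}\cup\cdots\cup N_{i_{t-1}})$. The law of $A_{<t}$
involves only the entries of $y$ for the first $t-1$ items. For
$t=1,\ldots,n$ and $e\in N_{i_t}$, we may therefore set
\begin{equation}\label{eq:field}
 a_e=\E f(e\mid A_{<t}),\qquad
 y_e=h(p_e)\,\one\{a_e>0\},\qquad
 g^\sigma_e=\tfrac12\,c(p_e)\,(a_e)_+ .
\end{equation}
These are deterministic numbers, and they depend on $\sigma$ only through
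$(i_1,\ldots,i_t)$.

Now fix a comparator $O$. For $e\in O\cap N_{i_t}$, let $O_{<e}$ be the
part of $O$ that belongs to the first $t-1$ items, and let
$A_{-e}=A\setminus N_{i_t}$. The secants of $O$ and the recovered point are
\begin{equation}\label{eq:recovery}
 d_e=\E f(e\mid A_{-e}\cup O_{<e}),\qquad
 O^+=\{e\in O:d_e>0\},\qquad
 z_e=\begin{cases}p_e,&e\in O^+,\\ y_e,&e\notin O^+.\end{cases}
\end{equation}
Then $0\le y\le z\le p$, and $z$ is supported on $N_\sigma$.

\begin{theorem}[Causal affine comparison]\label{thm:structural}
Let $f$ be nonnegative, submodular, and $m$-monotone, and let
$p_e\le\bar p$ for all $e$. For every sequence $\sigma$ and every
comparator $O$, the vectors in \eqref{eq:field} and \eqref{eq:recovery}
satisfy
\begin{equation}\label{eq:structural}
 \frac{f(O)}{\Gamma(m,\bar p)}-F(z)\le\ip{g^\sigma}{\one_O-p}.
\end{equation}
They form a causal comparison with coefficient
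$1/\Gamma(m,\bar p)\ge\sqrt2-1$.
\end{theorem}

Section~\ref{sec:inequalities} proves three lemmas, and
Section~\ref{sec:structural-proof} combines them.

\begin{remark}[Choice of the map]
Suppose the first stage keeps an outcome of probability $r$ with
probability $y$. In the proof below, this outcome earns $y$ times its
prefix marginal. If it belongs to the comparator, it costs at most
$(1+y-2r)_+$ times that marginal, and it can belong to the comparator with
probability at most $r$. The value $h(r)$ is the least $y\ge0$ with
$y\ge r(1+y-2r)$.
\end{remark}

\subsection{Survival and coordinate inequalities}\label{sec:inequalities}
The first lemma limits the harm done by adding a sparse random set. It is
the only step that uses $m$.

\begin{lemma}[Survival; \citealp{bfns2014,mf2022}]\label{lem:survival}
If a random set $A$ contains each outcome with probability at most $H$,
then $\E f(O\cup A)\ge(1-(1-m)H)f(O)$ for every fixed $O\subseteq N$.
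\end{lemma}
\begin{proof}
List $N$ as $e_1,\ldots,e_k$ so that $\rho_j=\Pr(e_j\in A)$ is
nonincreasing. Put $\rho_{k+1}=0$ and $P_j=O\cup\{e_1,\ldots,e_j\}$, with
$P_0=O$. Adding the members of $A$ in this order and using submodularity
gives the greedy affine lower bound
\[
 f(O\cup A)\ge f(O)+\sum_{j:\,e_j\in A}[f(P_j)-f(P_{j-1})].
\]
Taking expectations and summing by parts,
\[
 \E f(O\cup A)\ge(1-\rho_1)f(O)+\sum_{j=1}^k(\rho_j-\rho_{j+1})f(P_j)
 \ge(1-\rho_1+m\rho_1)f(O).
\]
The claim follows from $\rho_1\le H$.
\end{proof}

The prefix marginals telescope to the value of the first stage.

\begin{lemma}[Prefix identity]\label{lem:prefix}
The vectors in \eqref{eq:field} satisfy
$F(y)=f(\varnothing)+2\ip{g^\sigma}{p}$.
\end{lemma}
\begin{proof}
The set $A\cap N_{i_t}$ has at most one member and is independent of
$A_{<t}$. Hence
\[
 \E f(A_{<t+1})-\E f(A_{<t})=\sum_{e\in N_{i_t}}y_ea_e
 =\sum_{e\in N_{i_t}}p_e\,c(p_e)(a_e)_+
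 =2\sum_{e\in N_{i_t}}p_eg^\sigma_e .
\]
Sum over $t$, with $A_{<1}=\varnothing$ and $A_{<n+1}=A$.
\end{proof}

The secants $d_e$ bound from above the effect of adding all of $O$ to $A$.
They also bound from below the effect of the second stage.

\begin{lemma}[Two comparisons with common secants]\label{lem:secants}
For every $e\in O$ we have $d_e\le a_e$. Moreover,
\begin{align}
 \E f(A\cup O)&\le F(y)+\sum_{e\in O^+}(1-y_e)d_e,\label{eq:upper}\\
 F(z)&\ge F(y)+\sum_{e\in O^+}(p_e-y_e)d_e.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
Let $e\in O\cap N_{i_t}$. The set $A_{-e}\cup O_{<e}$ contains $A_{<t}$ and
does not contain $e$. Submodularity gives $d_e\le a_e$.

For \eqref{eq:upper}, add the members of $O$ to $A$ in the order of
$\sigma$:
\begin{align*}
 f(A\cup O)-f(A)
 &=\sum_{e\in O}\one\{e\notin A\}\,f(e\mid A\cup O_{<e})\\
 &\le\sum_{e\in O}\one\{e\notin A\}\,f(e\mid A_{-e}\cup O_{<e}).
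\end{align*}
The event $e\notin A$ has probability $1-y_e$ and is independent of
$A_{-e}$. The right side thus has mean $\sum_{e\in O}(1-y_e)d_e$. Dropping
the terms with $d_e\le0$ gives \eqref{eq:upper}.

For \eqref{eq:lower}, draw a set $X'$ with the law of $X$. Independently
for each $e\in X'$, place $e$ in $A$ with probability $y_e/p_e$. Let
$U=(X'\setminus A)\cap O^+$. Then $A$ has the law of $R_y$, and $A\cup U$
has the law of $R_z$. For $e\in O^+$, the event $e\in U$ has probability
$p_e-y_e$ and is independent of $A_{-e}$. On that event $A=A_{-e}$, because
$X'$ contains no other outcome of the same item. Therefore
\begin{align*}
 f(A\cup U)-f(A)
 &=\sum_{e\in U}f\bigl(e\mid A_{-e}\cup(U\cap O_{<e})\bigr)\\
 &\ge\sum_{e\in O^+}\one\{e\in U\}\,f(e\mid A_{-e}\cup O_{<e}).
\end{align*}
Taking expectations gives \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structural}}\label{sec:structural-proof}
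\begin{proof}
The map \eqref{eq:map} satisfies
\begin{equation}\label{eq:scalar}
 1+h(r)-2r\le c(r)\qquad(0\le r\le1).
\end{equation}
For $r\le1/2$, the left side is $(1-2r)(1+r/(1-r))=c(r)$. For $r>1/2$, it
is negative.

Let $e\in O^+$. Then $a_e\ge d_e>0$, so $y_e=h(p_e)$. By
\eqref{eq:scalar} and $c\ge0$,
\[
 (1+y_e-2p_e)d_e\le c(p_e)d_e\le c(p_e)a_e=2g^\sigma_e .
\]
Subtracting twice \eqref{eq:lower} from \eqref{eq:upper} now gives
\[
 \E f(A\cup O)-2F(z)
 \le-F(y)+\sum_{e\in O^+}(1+y_e-2p_e)d_e
 \le2\ip{g^\sigma}{\one_O-p}.
\]
The last step uses Lemma~\ref{lem:prefix}, $f(\varnothing)\ge0$, and
$g^\sigma\ge0$. Every entry of $y$ is at most $H(\bar p)$, so
Lemma~\ref{lem:survival} gives $\E f(A\cup O)\ge2f(O)/\Gamma(m,\bar p)$.
This proves \eqref{eq:structural}. The field is nonnegative and causal by
its definition in \eqref{eq:field}.
\end{proof}

\section{Non-Adaptive Achievability and Tightness}\label{sec:gap}
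The comparison bounds the adaptivity gap by $\Gamma(m,\bar p)$. This bound
is exact for all values of both parameters.

\begin{theorem}[Exact adaptivity gap]\label{thm:gap}
Fix $m\in[0,1]$ and $\bar p\in(0,1]$. Consider the instances whose
objective is nonnegative, submodular, and $m$-monotone and whose outcome
probabilities are at most $\bar p$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Every such instance satisfies
$\ADAP\le\Gamma(m,\bar p)\,\OBL\le\Gamma(m,\bar p)\,\NA$.
\item For every $\Gamma'<\Gamma(m,\bar p)$, the class contains a Bernoulli
instance with a down-closed constraint and $\NA>0$ in which some adaptive
policy earns at least $\Gamma'\,\NA$ in expectation by keeping every active
item that it probes.
\end{enumerate}
The adaptivity gap of the class is therefore $\Gamma(m,\bar p)$. For
general nonnegative submodular objectives it is $1+\sqrt2$.
\end{theorem}

Part~(i) follows from Theorem~\ref{thm:structural} and
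Proposition~\ref{prop:transfer}. The rest of this section proves
part~(ii).

\subsection{A coverage gadget}\label{sec:gadget}
Our instances are finite binary trees with a distinct Bernoulli item at
each internal node. The two edges leaving a node are labeled $0$ and $1$. A
sequence is feasible if its items lie on one root-to-leaf path; this
constraint is down-closed. The \emph{natural policy} starts at the root,
probes the current node, and follows edge $1$ if the node is active and
edge $0$ otherwise. It keeps every active node that it probes.

For a leaf $\xi$, let $V_\xi$ be the set of internal nodes on its path. A
node of $V_\xi$ is a \emph{one-node} or a \emph{zero-node} of $\xi$
according to the edge by which the path leaves it. If the natural policy
reaches $\xi$, it keeps exactly the one-nodes. If $\xi$ is fixed in advance,
the labels are unrelated to the active set $X$.

\begin{lemma}[Coverage gadget]\label{lem:gadget}
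For $0<r<1/2$ and $\varepsilon>0$, there is a finite binary tree whose
items are active with probability $r$, and a monotone submodular function
$\phi$ on its items with $\phi(\varnothing)=0$ and $\phi\le1$, such that
the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The natural policy has expected $\phi$-value at least
$1-\varepsilon$.
\item Every leaf $\xi$ has a nonnegative additive set function
$\lambda_\xi$, supported on its zero-nodes and of total weight at most one,
and a random variable $\mathcal E_\xi=\mathcal E_\xi(X)\ge0$ with
$\E\mathcal E_\xi\le\varepsilon$, such that every
$B\subseteq X\cap V_\xi$ satisfies
\begin{align}
 \phi(B)&\le\frac12+\frac{\lambda_\xi(B)-h(r)}{4r}+\mathcal E_\xi,
 \label{eq:gadget-affine}\\
 \phi(B)&\le\frac12+\frac r2+\mathcal E_\xi.\label{eq:gadget-flat}
\end{align}
\end{enumerate}
\end{lemma}

Appendix~\ref{app:gadget} proves the lemma. By \eqref{eq:gadget-affine}, a
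non-adaptive policy needs weight about $h(r)$ on zero-nodes to reach half
of the adaptive value. The construction below charges for this weight.

\subsection{Stacking the gadgets}\label{sec:stacking}
The charge is averaged over the earlier gadgets with exponential weights.
The next lemma shows that this choice leaves little to be gained from
oscillating between high and low weights.

\begin{lemma}[Exponential averaging]\label{lem:averaging}
Let $T\ge1$, $\theta=T^{-1/2}$, and $u_1,\ldots,u_T\in[0,1]$. Put $b_1=1$
and $b_{t+1}=(1-\theta)b_t+\theta u_t$. Then for every $\beta\in\R$,
\[
 \sum_{t=1}^Tb_t(2\beta-u_t)\le T\beta^2+\sqrt T .
\]
\end{lemma}
\begin{proof}
Every $b_t$ lies in $[0,1]$, so $|b_{t+1}-b_t|\le\theta$. Substituting
$u_t=b_t+(b_{t+1}-b_t)/\theta$ gives
\[
 b_t(2\beta-u_t)
 =b_t(2\beta-b_t)+\frac{b_t^2-b_{t+1}^2+(b_{t+1}-b_t)^2}{2\theta}
 \le\beta^2+\frac{b_t^2-b_{t+1}^2}{2\theta}+\frac\theta2 .
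\]
The sum over $t$ is at most $T\beta^2+1/(2\theta)+T\theta/2$, which equals
$T\beta^2+\sqrt T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(ii)]
Put $r=\min\{\bar p,r_\star\}$ and fix $0<\varepsilon\le r$.

If $m=1$, use one gadget whose activation probability and error are both
$\varepsilon$. The natural policy earns at least $1-\varepsilon$, and
\eqref{eq:gadget-flat} gives $\NA\le1/2+2\varepsilon$. The resulting lower
bound on the ratio tends to $2=\Gamma(1,\bar p)$ as $\varepsilon\to0$.

Now let $m<1$, and define $\mu$, $\beta$, and $w$ by
\begin{equation}\label{eq:lb-parameters}
 \mu=1-m,\qquad \beta=1-\mu h(r)=\frac2{\Gamma(m,\bar p)},\qquad
 1+w=\frac{\beta}{2r\mu}.
\end{equation}
Since $\beta\ge2\sqrt2-2>2-\sqrt2\ge2r\mu$, we have $w>0$.

\emph{The tree.} Apply Lemma~\ref{lem:gadget} twice with error
$\varepsilon$. The \emph{main} gadget has activation probability $r$, and
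the \emph{auxiliary} gadget has activation probability $\varepsilon$. An
\emph{epoch} is a main gadget in which every leaf is replaced by a fresh
copy of the auxiliary gadget. Start with one epoch, and repeatedly replace
every leaf by a fresh epoch until each root-to-leaf path crosses $T$
epochs. Put $\theta=T^{-1/2}$.

\emph{The objective.} Let $G$ be a gadget copy in epoch $t$, identified
with its set of items, and let $\phi_G$ be its function. For each $j<t$,
the path from the root to $G$ leaves the main gadget of epoch $j$ through a
particular leaf. Let $\lambda_j$ be the additive function of that leaf,
extended by zero to all other items. Define
\begin{equation}\label{eq:objective}
 b_G(B)=1-\mu\theta\sum_{j<t}(1-\theta)^{t-1-j}\lambda_j(B),\qquad
 f(B)=\sum_Gw_G\,b_G(B)\,\phi_G(B\cap G).
\end{equation}
Here $w_G=1$ for main copies and $w_G=w$ for auxiliary copies.

The function $b_G$ is affine and nonincreasing, takes values in $[m,1]$,
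and does not depend on the items of $G$. Consider a second difference of
$b_G\phi_G$ in two distinct items. If both lie in $G$, it is $b_G$ times a
second difference of $\phi_G$, and so is nonpositive. If exactly one lies
in $G$, it is the product of a nonnegative marginal of $\phi_G$ and a
nonpositive marginal of $b_G$. If neither lies in $G$, it is zero. Hence
$f$ is nonnegative and submodular on the whole ground set. For
$B\subseteq B'$,
\[
 b_G(B')\phi_G(B'\cap G)\ge m\,\phi_G(B\cap G)\ge m\,b_G(B)\phi_G(B\cap G),
\]
so $f$ is $m$-monotone.

\emph{The adaptive value.} The natural policy keeps no zero-node of its own
path. Thus $b_G=1$ for every copy $G$ that it crosses. By
Lemma~\ref{lem:gadget}(i), its expected value is at least
\begin{equation}\label{eq:adaptive-value}
 T(1+w)(1-\varepsilon).
\end{equation}

\emph{The non-adaptive value.} Probing more items cannot lower the inner
maximum in the definition of $\NA$. We may therefore fix a complete
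root-to-leaf path. Let $B$ be any set of active items on it, chosen with
full knowledge of $X$. Copies that the path does not cross contribute
nothing to $f(B)$.

Let $\phi_t$ and $\phi'_t$ be the values of $B$ in the main and auxiliary
copies of epoch $t$. Let $\lambda_t$ be the additive function of the leaf
through which the path leaves that main copy, and put
$u_t=1-\mu\lambda_t(B)\in[0,1]$. Both copies have the same discount $b_t$,
and \eqref{eq:objective} gives $b_1=1$ and
$b_{t+1}=(1-\theta)b_t+\theta u_t$.

Apply \eqref{eq:gadget-affine} to the main copy and \eqref{eq:gadget-flat}
to the auxiliary copy. By \eqref{eq:lb-parameters} and the identity
$\mu(\lambda_t(B)-h(r))=\beta-u_t$,
\[
 \phi_t+w\phi'_t
 \le\frac{1+w}2+\frac{\lambda_t(B)-h(r)}{4r}+\mathcal E_t
 =\frac{2\beta-u_t}{4r\mu}+\mathcal E_t .
\]
Here $\mathcal E_t\ge0$ collects the two error variables and the term
$w\varepsilon/2$. It does not depend on $B$, and
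$\E\mathcal E_t\le2(1+w)\varepsilon$. Since $0\le b_t\le1$,
Lemma~\ref{lem:averaging} gives
\[
 f(B)=\sum_{t=1}^Tb_t(\phi_t+w\phi'_t)
 \le\frac{T\beta^2+\sqrt T}{4r\mu}+\sum_{t=1}^T\mathcal E_t .
\]
The right side does not depend on $B$. Maximize over $B$, take
expectations, and use $1/(4r\mu)=(1+w)/(2\beta)$. As the path was
arbitrary,
\begin{equation}\label{eq:nonadaptive-value}
 \NA\le T(1+w)\left(\frac\beta2+\frac1{2\beta\sqrt T}+2\varepsilon\right).
\end{equation}
The ratio of \eqref{eq:adaptive-value} to the right side of
\eqref{eq:nonadaptive-value} tends to $2/\beta=\Gamma(m,\bar p)$ as
$T\to\infty$ and $\varepsilon\to0$. In all these instances the adaptive
value is positive, so part~(i) gives $\NA>0$.
\end{proof}

\section{Algorithmic and Structural Consequences}\label{sec:consequences}

\subsection{Selection rules and approximation}
The upper bound uses a weak kind of non-adaptive policy, and the lower
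bound uses a weak kind of adaptive policy. The constant therefore persists
under stricter rules for keeping outcomes.

\begin{corollary}[Other selection rules]\label{cor:rules}
The adaptivity gap of the class in Theorem~\ref{thm:gap} remains
$\Gamma(m,\bar p)$ in each of the following models.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Each outcome must be accepted or rejected irrevocably when it is
seen.
\item The items are Bernoulli, the constraint is down-closed, and every
active probed item must be kept.
\end{enumerate}
\end{corollary}
\begin{proof}
In both models the adaptive optimum is at most $\ADAP$, and the
non-adaptive optimum lies between $\OBL$ and $\NA$. In model~(b), an
oblivious policy is implemented by probing only its set $C$.
Theorem~\ref{thm:gap}(i) gives the upper bound. The policy of
Theorem~\ref{thm:gap}(ii) obeys both rules, which gives the lower bound.
\end{proof}

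The function $\bar f(C)=\E f(X\cap C)$ is nonnegative and submodular,
because it is an average of such functions. Theorem~\ref{thm:gap}(i) thus
reduces the design of a policy to constrained submodular maximization.

\begin{corollary}[Reduction to submodular maximization]\label{cor:approx}
Suppose $(\sigma,C)$ attains at least a fraction $\rho$ of the maximum of
$\bar f(C)$ over $\sigma\in\mathcal S$ and $C\subseteq N_\sigma$. The policy
that probes $\sigma$ and keeps the outcomes in $C$ has expected value at
least $(\sqrt2-1)\rho\,\ADAP$.
\end{corollary}
\begin{proof}
Its value is $\bar f(C)\ge\rho\,\OBL\ge\rho\,\ADAP/(1+\sqrt2)$.
\end{proof}

\subsection{Sharp causal recovery}
The hard instances also limit every comparison that respects the probing
order.

\begin{corollary}[Best causal coefficient]\label{cor:causal}
The largest $\alpha$ for which every instance has a causal comparison is
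$\sqrt2-1$. This remains true if only Bernoulli instances are considered
and the field may have entries of either sign.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:structural} attains $\sqrt2-1$. Conversely, apply a causal
comparison to the policy of Theorem~\ref{thm:gap}(ii), with $m=0$,
$\bar p=1$, and $O=X\cap N_\sigma$. For this comparator,
\eqref{eq:martingale} holds without a sign condition on the field. Taking
expectations gives $\alpha\Gamma'\,\NA\le\OBL\le\NA$ for every
$\Gamma'<1+\sqrt2$.
\end{proof}

\begin{remark}[Matroid constraints]
The generality of the constraint matters for the lower bound. Consider a
Bernoulli instance in which the probed set must be independent in a
matroid. Let $x_e$ be the probability that an optimal adaptive policy keeps
$e$. Then $(x_e/p_e)_e$ is dominated by the vector of probing
probabilities, so it lies in the matroid polytope. The concave closure
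$F^+(x)$, the largest expected value of a random set with marginals $x$, is
at least $\ADAP$. By \citet[Theorem~B.1]{ad2026}, some $0\le z\le x$
satisfies $F(z)\ge(2\sqrt3-3)F^+(x)$. The multilinear extension of $\bar f$
takes the value $F(z)$ at $(z_e/p_e)_e$, and pipage rounding in a matroid
polytope loses no value \citep{vondrak2013}. Hence
$\ADAP\le(1+2/\sqrt3)\,\OBL$, and $1+2/\sqrt3<2.16$.
\end{remark}

\section*{Conclusions}
For nonnegative submodular objectives under prefix-closed constraints, the
adaptivity gap of stochastic probing is $1+\sqrt2$, strictly above the
monotone value $2$. Both bounds are governed by the map
$h(r)=r(1-2r)_+/(1-r)$. In the upper bound it is the rate at which outcomes
are kept to pay for a causal field. In the lower bound it is the weight
that a non-adaptive policy must place on harmful items. Our results compare
optimal values; finding a good sequence efficiently requires a submodular
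maximization algorithm for the constraint at hand. We have not determined
the exact gap for special classes such as matroid constraints or symmetric
objectives.

\appendix
\section{Proof of Lemma~\ref{lem:gadget}}\label{app:gadget}
Section~\ref{app:tree} defines a gadget with a small parameter $\eta$.
Sections~\ref{app:adaptive} and~\ref{app:fixed} analyze the natural policy
and a fixed path. Section~\ref{app:complete} lets $\eta$ tend to zero with
$r$ fixed.

\subsection{The tree, the weights, and the coverage function}\label{app:tree}
For $0<\eta<1/4$, put
\[
 s=2(1-r),\qquad K=\lceil\eta^{-3/2}\rceil,\qquad \delta=\eta^{1/4}.
\]
As $\eta\to0$, we have $\eta K\to\infty$ and $\eta\sqrt K\to0$. For
$0\le k<K$, define
\begin{equation}\label{eq:weights}
 \pi_k=(1-e^{-s\eta})e^{-s\eta k},\qquad
 \omega_k=\frac{r}{1-r}\,\pi_k .
\end{equation}
Then $\sum_k\pi_k\le1$, $\pi_k\le s\eta$, and
$0<\omega_k\le2r\eta\le\eta\le\delta$.

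Nodes are binary strings, and the root is the empty string. A zero that is
preceded by exactly $k$ ones has weight $\omega_k$. The \emph{load} of a
string is the total weight of its zeros. A node is a leaf as soon as it has
$K$ ones or its load exceeds $1+\delta$. The tree is finite because every
weight is at least $\omega_{K-1}>0$. Each leaf has load at most
$1+2\delta$. For a leaf $\xi$, let $\lambda_\xi$ give each zero-node the
weight of the corresponding zero divided by $1+2\delta$. Its total weight
is at most one, and each single weight is at most $\eta$.

A node of length $t-1$ has \emph{depth} $t$. Let $J$ be a random set that
contains each positive integer independently with probability
$1-e^{-\eta}$. The internal node $(\xi_1,\ldots,\xi_{t-1})$ \emph{covers}
$J$ if
\[
 t\in J\qquad\text{and}\qquad
 \xi_j=0\ \text{ for every $j\in J$ with $j<t$.}
\]
For a set $B$ of internal nodes, define
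\[
 \phi(B)=\Pr\nolimits_J(\text{some node of $B$ covers $J$}).
\]
This is a weighted coverage function. It is monotone and submodular, takes
values in $[0,1]$, and vanishes at $\varnothing$. The set $J$ serves only
to define $\phi$ and is unrelated to $X$.

\subsection{The natural policy}\label{app:adaptive}
The policy reads independent bits, each equal to one with probability $r$.
Extend them to an infinite sequence, and let $Z_k$ count the zeros preceded
by exactly $k$ ones. The variables $Z_k$ are independent, with mean
$(1-r)/r$ and variance $(1-r)/r^2$. Thus $\sum_{k<K}\omega_kZ_k$ has mean
at most one and variance
\[
 \frac1{1-r}\sum_{k<K}\pi_k^2\le\frac{s\eta}{1-r}=2\eta .
\]
By Chebyshev's inequality, it exceeds $1+\delta$ with probability at most
$2\eta/\delta^2=2\sqrt\eta$. Otherwise the policy reaches a leaf with $K$
ones and keeps its $K$ one-nodes. If $J$ contains the depth of one of these
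nodes, the first such node covers $J$. The expected value is therefore at
least
\begin{equation}\label{eq:gadget-adaptive}
 (1-2\sqrt\eta)(1-e^{-\eta K}).
\end{equation}

\subsection{A fixed path}\label{app:fixed}
Fix a leaf $\xi$, and let $t_0<t_1<\cdots$ be the depths of its one-nodes.
If there are fewer than $K$, extend this list to $t_0,\ldots,t_{K-1}$ with
consecutive depths beyond the end of the path. We call the added indices
\emph{virtual}.

For a non-virtual $k$, let $D_k$ be the indicator that the path's node at
depth $t_k$ is inactive. For a virtual $k$, put $D_k=1-r$. The variables
$D_k$ are independent, with mean $1-r$ and variance at most $1/4$. Doob's
$L^2$ maximal inequality gives
\begin{equation}\label{eq:doob}
 \E M\le\sqrt K,\qquad\text{where}\quad
 M=\max_{0\le j\le K}\Bigl|\sum_{k<j}\bigl(D_k-(1-r)\bigr)\Bigr| .
\end{equation}

Let $B\subseteq X\cap V_\xi$ be arbitrary. Let $L_k$ count the zero-nodes
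of $B$ at depths less than $t_k$, and put $\zeta_k=e^{-\eta(k+L_k)}$. Let
$\Omega_k$ be the event that $J$ contains $t_k$ but contains none of
$t_0,\ldots,t_{k-1}$ and none of the depths of those $L_k$ zero-nodes.
These events are disjoint, and $\Pr(\Omega_k)=(1-e^{-\eta})\zeta_k$.

On $\Omega_k$, no node of $B$ at a depth less than $t_k$ covers $J$,
because its depth is not in $J$. No node of the path at a greater depth
covers $J$ either: it is blocked by the one at position $t_k\in J$, or, if
$k$ is virtual, there is no such node. Thus $J$ is uncovered on $\Omega_k$
unless $B$ has a node at depth $t_k$. The set $B$ has no such node when
$D_k>0$. Since $D_k\le1$,
\begin{equation}\label{eq:uncovered}
 1-\phi(B)\ge(1-e^{-\eta})\sum_{k<K}D_k\zeta_k .
\end{equation}

The sequence $\zeta_k$ may depend on $X$ through $B$, but it is always
nonincreasing and lies in $[0,1]$. With $\zeta_K=0$, summation by parts
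gives
\begin{equation}\label{eq:abel}
 \sum_{k<K}\bigl(D_k-(1-r)\bigr)\zeta_k
 =\sum_{j=1}^K(\zeta_{j-1}-\zeta_j)\sum_{k<j}\bigl(D_k-(1-r)\bigr)\ge-M .
\end{equation}
The inequality $e^x\ge1+x$ gives
\begin{equation}\label{eq:tangent}
 \zeta_k=e^{-s\eta k}e^{(s-1)\eta k-\eta L_k}
 \ge e^{-s\eta k}\bigl(1+(s-1)\eta k-\eta L_k\bigr).
\end{equation}
Combining \eqref{eq:uncovered}--\eqref{eq:tangent} with
$1-e^{-\eta}\le\eta$ yields
\begin{equation}\label{eq:combined}
 1-\phi(B)\ge\gamma_\eta-(1-r)\eta^2\sum_{k<K}e^{-s\eta k}L_k-\eta M,
\end{equation}
where
\[
 \gamma_\eta=(1-r)(1-e^{-\eta})\sum_{k<K}e^{-s\eta k}\bigl(1+(s-1)\eta k\bigr).
\]

A zero-node of $B$ preceded by $j$ ones is counted in $L_k$ exactly when
$k\ge j$. By \eqref{eq:weights} and $s=2(1-r)$, its contribution to
$(1-r)\eta^2\sum_ke^{-s\eta k}L_k$ is at most
\[
 (1-r)\eta^2\,\frac{e^{-s\eta j}}{1-e^{-s\eta}}
 =\frac{\omega_j}{4r}\left(\frac{s\eta}{1-e^{-s\eta}}\right)^2 .
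\]
Summing over the zero-nodes of $B$, we obtain from \eqref{eq:combined}
\begin{equation}\label{eq:gadget-finite}
 \phi(B)\le1-\gamma_\eta+\frac{\kappa_\eta}{4r}\lambda_\xi(B)+\eta M,
 \qquad
 \kappa_\eta=(1+2\delta)\left(\frac{s\eta}{1-e^{-s\eta}}\right)^2\ge1 .
\end{equation}

\subsection{Completing the proof of Lemma~\ref{lem:gadget}}\label{app:complete}
\begin{proof}
Let $\eta\to0$. The bound \eqref{eq:gadget-adaptive} tends to one, which
proves part~(i) for small $\eta$.

We have $\kappa_\eta\to1$. The function $e^{-su}(1+(s-1)u)$ is decreasing
and integrable on $[0,\infty)$, and $\eta K\to\infty$. Its Riemann sums
therefore converge, and
\[
 \gamma_\eta\longrightarrow
 (1-r)\left(\frac1s+\frac{s-1}{s^2}\right)
 =\frac12+\frac{1-2r}{4(1-r)}=\frac12+\frac{h(r)}{4r}=:\gamma_0 .
\]
Define
\[
 \mathcal E'_\xi=|\gamma_\eta-\gamma_0|+\frac{\kappa_\eta-1}{4r}+\eta M,
 \qquad
 \mathcal E_\xi=\mathcal E'_\xi+\frac{(\lambda_\xi(X)-r)_+}{4r}.
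\]
Neither variable depends on $B$. Since $\lambda_\xi(B)\le1$, inequality
\eqref{eq:gadget-finite} gives
\[
 \phi(B)\le\frac12+\frac{\lambda_\xi(B)-h(r)}{4r}+\mathcal E'_\xi,
\]
which implies \eqref{eq:gadget-affine}. It also implies
\eqref{eq:gadget-flat}, because
\[
 \lambda_\xi(B)\le r+(\lambda_\xi(X)-r)_+\qquad\text{and}\qquad
 \frac{r-h(r)}{4r}=\frac r{4(1-r)}\le\frac r2 .
\]

The weights of $\lambda_\xi$ are at most $\eta$ and sum to at most one.
Thus $\lambda_\xi(X)$ has mean at most $r$ and variance at most $\eta$.
Together with \eqref{eq:doob}, this gives
\[
 \E\mathcal E_\xi\le|\gamma_\eta-\gamma_0|+\frac{\kappa_\eta-1}{4r}
 +\eta\sqrt K+\frac{\sqrt\eta}{4r}.
\]
The right side is the same for every leaf and tends to zero. A sufficiently
small $\eta$ therefore gives part~(ii) as well.
\end{proof}

\end{document}
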